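\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bdy}{\partial}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}

\title{Heegaard splittings of torus amalgamations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachman, Schleimer and Sedgwick proved that a sufficiently complicated gluing of two knot manifolds admits no strongly irreducible Heegaard splitting. We give a short, elementary proof with the same bound on the gluing map. It does not use the theorem that strongly irreducible surfaces are isotopic to almost normal ones. We control only the curves in which a surface meets the faces of a triangulation, and then discard the surface.
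\end{abstract}

\maketitle

\section{Introduction}

By Haken's lemma \cite{Haken68}, an essential sphere in a closed 3--manifold forces all of its Heegaard splittings to be reducible. An essential torus need not even force them to be weakly reducible. Bachman, Schleimer and Sedgwick \cite[Theorem 4.1]{BSS} showed that a separating torus does so once its two sides are glued by a ``sufficiently complicated'' map. Their definition of this term is recalled in Section~\ref{s:gluing}. Our purpose is to give a simpler proof of their theorem.

\medskip
\noindent{\bf Theorem \ref{t:main}.} {\sl If $\varphi\colon\bdy X\to\bdy Y$ is a sufficiently complicated gluing of knot manifolds, then no Heegaard splitting of $X\cup_\varphi Y$ is strongly irreducible.}
\medskip

The proof in \cite{BSS} cuts a strongly irreducible surface along the torus, using a sweepout lemma that rests on Scharlemann's no nesting lemma \cite{Sch}. After a case analysis of boundary compressions, the pieces are made normal by Haken's theorem \cite{Haken61} or almost normal by a theorem of Bachman \cite[Corollary 8.9]{Bac01}. This last result is the deepest ingredient. It extends to surfaces with boundary the theorem of Rubinstein \cite{Rub} and Stocking \cite{Sto} (see also King \cite{King}).

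The work closest to ours is a later proof of that ingredient by Bachman, Derby-Talbot and Sedgwick \cite{BDTS}, which they combined with the lemmas of \cite{BSS} to treat non-separating tori \cite{JSJ}. It has three stages. Thin position makes the surface strongly irreducible relative to the 1--skeleton. This property is then transferred to the pieces of the surface inside the tetrahedra. Finally, those pieces are classified.

Theorem~\ref{t:main} needs only \emph{some} normal or almost normal surface with the right boundary slope. We therefore leave the pieces inside the tetrahedra uncontrolled, and replace them by disks at the end. It is then enough to make the curves in the 2--skeleton normal, and to rule out all long ones except a single octagon. Both tasks are done by one short labelling argument, Lemma~\ref{l:clean}. The main point of this paper is its second application, Lemma~\ref{l:half}, which makes the transfer to the tetrahedra and the classification of pieces unnecessary. Tubes and bands never appear.

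Beyond general position and innermost disk arguments, the only fact we quote is the list of short normal loops on a tetrahedron. Borrowed ideas are credited where they occur. We do not recover the isotopy statement of \cite{BDTS}, and we do not discuss the separate genus inequality of \cite[Section 5]{BSS}.

\section{Definitions}

\subsection{Heegaard splittings}
Let $M=V\cup_H W$ be a splitting of a closed, orientable 3--manifold into handlebodies. A \emph{meridian} of $V$ is an essential loop on $H$ that bounds a disk in $V$, and likewise for $W$. The splitting is \emph{strongly irreducible} \cite{CG} if $H$ has positive genus and each meridian of $V$ meets each meridian of $W$.

\subsection{Surfaces in knot manifolds}
A \emph{knot manifold} is a compact, connected, orientable, irreducible 3--manifold $Y$ whose boundary is one incompressible torus. A non-empty, properly embedded surface $S\subset Y$ is \emph{dividing} if
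\begin{itemize}
\item $S$ has no closed component and all loops of $\bdy S$ are essential in $\bdy Y$, and
\item $S$ is the common frontier of two submanifolds $V$ and $W$, its \emph{sides}, with $V\cup W=Y$ and $V\cap W=S$.
\end{itemize}
None of $S$, $V$, $W$ need be connected. The loops of $\bdy S$ cut $\bdy Y$ into annuli that lie alternately in $V$ and $W$. A \emph{compressing disk} meets $S$ exactly in its boundary, which is essential in $S$. A \emph{spanning disk} is a disk with interior disjoint from $S\cup\bdy Y$, bounded by an arc in $S$ and an arc that crosses one of these annuli.

\subsection{Normal loops and slopes}\label{s:normal}
As in \cite{BSS}, each knot manifold comes with a fixed one-vertex pseudo-triangulation. An arc in a face is \emph{normal} if it joins different sides of the face. A loop on the boundary of a tetrahedron is \emph{normal} if it is a union of normal arcs, and is \emph{long} if there are more than four of them. We use the following elementary fact \cite{Tho,Sto}.

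\begin{quote}
A long normal loop either meets some edge of the tetrahedron at least three times or is an \emph{octagon}. An octagon meets two opposite edges twice each and the other edges once each. It separates the ends of the first of these two edges from the ends of the second.
\end{quote}

A surface is \emph{normal} if it meets the tetrahedra in disks bounded by normal loops of length three or four. It is \emph{almost normal} if there is exactly one exceptional piece. This may be a disk bounded by an octagon, or two normal disks joined by an unknotted tube or by a band along $\bdy Y$.

Let $\Delta(Y)$ be the set of boundary slopes of normal and almost normal surfaces. Let $\Delta_0(Y)\subset\Delta(Y)$ be the set of slopes realized by such surfaces with no tube, no band, and no inessential boundary loop.

\subsection{Disks relative to the 1--skeleton}\label{s:disks}
Let $\Gamma$ be the 1--skeleton of $Y$, and let $S$ be a dividing surface transverse to $\Gamma$. A loop in $S\setminus\Gamma$ is \emph{trivial} if it bounds a disk in $S\setminus\Gamma$.

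A \emph{half-disk} is an embedded disk that meets $\Gamma\cup\bdy Y$ in exactly one arc, lying in its boundary and in the interior of an edge. This arc is the \emph{base}, and the complementary closed arc of the boundary is the \emph{rim}. A half-disk is allowed to cross $S$. A \emph{$\Gamma$--disk} for $S$ is either
\begin{itemize}
\item a \emph{round disk}: a disk missing $\Gamma\cup\bdy Y$ that meets $S$ exactly in its boundary, a non-trivial loop, or
\item an \emph{edge disk}: a half-disk that meets $S$ exactly in its rim.
\end{itemize}
The \emph{trace} of a $\Gamma$--disk is its intersection with $S$.

Let $F$ be a face, or a half-disk whose rim lies in $S$ or misses $S$. Assume $F$ is transverse to $S$. A component of $F\cap S$ other than the rim is \emph{bad} if it is a non-trivial loop, an arc with both ends on one side of the face, or an arc with both ends on the base.

\begin{remark}\label{r:swap}
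Trivial loops of intersection with $S$ can be removed from the interior of a disk without changing its boundary: choose one that is innermost on $S$, surger along the subdisk of $S\setminus\Gamma$ it bounds, and repeat. Thus a bad curve that is innermost on $F$ among bad curves is the trace of a $\Gamma$--disk. Likewise, a half-disk with rim in $S$ and no bad curves has the same boundary as an edge disk.
\end{remark}

\section{Labelling isotopies}\label{s:label}

This section supplies the slopes needed in Section~\ref{s:gluing}.

\begin{proposition}\label{p:slope}
Let $S$ be a dividing surface in a knot manifold $Y$. Suppose that either
\begin{enumerate}
\item $S$ has no compressing disk and no spanning disk, or
\item $S$ has compressing disks on both sides, and each compressing or spanning disk in $V$ meets each compressing or spanning disk in $W$.
\end{enumerate}
Then the slope of $\bdy S$ lies in $\Delta_0(Y)$.
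\end{proposition}

Fix such a surface for the rest of the section. Give $\bdy Y$ a flat metric in which its three edges are straight, and isotope $S$ so that $\bdy S$ is straight and misses the vertex. Then $\bdy S$ consists of normal arcs, and any edge disk with base in $\bdy Y$ is a spanning disk. From now on all isotopies of $S$ fix $\bdy Y$.

A \emph{position} is a surface isotopic to $S$ and transverse to $\Gamma$. We write $S$, $V$, $W$ for the position at hand and its sides. Its \emph{weight} is $|S\cap\Gamma|$. Two positions are \emph{equivalent} if they are isotopic through positions.

Following \cite{BDTS}, call a $\Gamma$--disk \emph{honest} if it is a compressing or spanning disk. Every other $\Gamma$--disk $D$ determines a position $S/D$ of smaller weight, as follows. If $D$ is round then $\bdy D$ bounds a disk $B\subset S$ that meets $\Gamma$, and we put $S/D=(S\setminus B)\cup D$. The sphere $B\cup D$ bounds a ball, which misses $S\setminus B$ because every component of $S$ reaches $\bdy Y$. So $S/D$ is isotopic to $S$. If $D$ is an edge disk then its base is on an interior edge. The frontier $D^*$ of a thin neighborhood of $D$, taken on its side of $S$, is a dishonest round disk, and we put $S/D=S/D^*$. This is the result of pushing $S$ across $D$.

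\begin{define}
A position is \emph{taut} if it has $\Gamma$--disks on both sides or on neither, and any two $\Gamma$--disks on opposite sides have traces that meet outside $\Gamma$.
\end{define}

The next lemma is a form of \cite[Proposition 3.1]{BDTS}, and the operations on disks are the ones used there. In place of thin position we use an induction modelled on Newman's diamond lemma \cite{New}.

\begin{lemma}\label{l:taut}
Some position is taut.
\end{lemma}

\begin{proof}
In case (1) a position of least weight has no $\Gamma$--disks. So assume (2), and suppose no position is taut. By induction on weight we give every equivalence class of positions one label, $\VV$ or $\WW$.

Suppose all positions lighter than $S$ have been labelled. Label each honest disk of $S$ by the side it lies on. Give each dishonest disk $D$ the label of $S/D$. Since $S$ is not taut it has a $\Gamma$--disk. We show that all its $\Gamma$--disks have the same label, which we then assign to $S$. In the two claims below we may replace each dishonest edge disk $D$ by $D^*$, and so assume that all dishonest disks are round.

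\begin{claim}\label{c:disjoint}
Disjoint $\Gamma$--disks $D$ and $E$ have the same label.
\end{claim}

\begin{proof}
If both are honest then (2) puts them on the same side. Otherwise we may assume that $\bdy D$ bounds a disk $B\subset S$ disjoint from $E$, exchanging $D$ and $E$ if necessary. If $E$ is honest then it is also an honest disk for $S/D$, on the same side, so $S/D$ has the label of $E$.

Suppose instead that $\bdy E$ bounds a disk $B'\subset S$. If $B\cap B'=\emptyset$ then $(S/D)/E=(S/E)/D$, and this position shares its label with both $S/D$ and $S/E$. If $B\subset B'$ then $S/E$ is obtained from $S/D$ by replacing the disk $(B'\setminus B)\cup D$ with $E$. When that disk meets $\Gamma$ we have $S/E=(S/D)/E$. When it does not, the two positions differ by an isotopy across a ball whose boundary misses $\Gamma$. The ball misses $\Gamma$ too, as $\Gamma$ is connected and meets $\bdy Y$, so the positions are equivalent. In each case the labels agree.
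\end{proof}

\begin{claim}\label{c:side}
$\Gamma$--disks $D$ and $E$ on the same side have the same label.
\end{claim}

\begin{proof}
This is clear if both are honest, so let $D$ be round and transverse to $E$. If they meet, an innermost loop or outermost arc of $D\cap E$ cuts from $E$ a subdisk missing $\Gamma$. Surger $D$ along this subdisk. At least one resulting disk has non-trivial boundary. After a small isotopy it is a round disk that misses $D$ and meets $E$ in fewer components. Now use Claim~\ref{c:disjoint} and induction on $|D\cap E|$.
\end{proof}

It remains to compare the two sides when both have $\Gamma$--disks. As $S$ is not taut, there are then $\Gamma$--disks $D\subset V$ and $E\subset W$ with $D\cap E\subset\Gamma$. If they are disjoint, Claim~\ref{c:disjoint} applies. If not, they are edge disks whose bases are consecutive segments of one edge, and $D\cap E$ is a point. This edge is not in $\bdy Y$, since otherwise a small slide along $\bdy S$ would give disjoint spanning disks, contrary to (2). So near $D\cup E$ an interior edge passes three times through a disk of $S$, in a zigzag. Pushing across either $D$ or $E$ straightens the zigzag. Hence $S/D$ and $S/E$ are equivalent, and $D$ and $E$ have the same label. This completes the induction.

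Any two positions are joined by an isotopy with finitely many simple tangencies to interior edges. Each tangency is a move $S\leftrightarrow S/D$ for a small edge disk $D$, so all positions have the same label. But a compressing disk in $V$ can be shrunk off $\Gamma$ by an ambient isotopy, which gives a position labelled $\VV$. A compressing disk in $W$ likewise gives one labelled $\WW$. This is a contradiction.
\end{proof}

The next proof applies Gabai's labelling \cite{Gab} to the disk-shrinking isotopy of \cite[Section 3]{Bac10} and \cite[Section 4]{BDTS}. The labels come from curves lying \emph{in} $F$, rather than from disks in its complement, and so no interval receives two labels.

\begin{lemma}\label{l:clean}
Let $S$ be taut, with $\Gamma$--disks $D_V\subset V$ and $D_W\subset W$. Let $F$ be either the union of the interior faces, or a half-disk whose rim misses $S\cup D_V\cup D_W$. Then an ambient isotopy fixing $\Gamma$, and the rim if there is one, moves $S$ to be transverse to $F$ with no bad curves.
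\end{lemma}

\begin{proof}
An isotopy of the allowed kind, supported near $D_V$, moves $S$ to a position $S_0$ in which $D_V\cap F\subset\Gamma$. Indeed, a round disk can be shrunk into a small ball missing $F$. An edge disk can be shrunk towards its base and then turned about the base until it lies between sheets of $F$. Define $S_1$ in the same way using $D_W$.

Join these by an isotopy $S_t$ of the allowed kind. Every $S_t$ is taut. It is transverse to $\Gamma$, and hence to $F$ near $\Gamma$. By general position $S_t$ is transverse to $F$ except at finitely many times in $(0,1)$, each with a single center or saddle tangency. These times cut $[0,1]$ into intervals. Suppose there are bad curves in every interval. By Remark~\ref{r:swap} we may choose in each interval a curve of $S_t\cap F$ that is the trace of a $\Gamma$--disk. Label the interval by the side containing that disk.

In the first interval the chosen curve misses the trace of $D_V$ outside $\Gamma$, so by tautness the label is $\VV$. Similarly the last label is $\WW$. Now consider a tangency, and identify the nearby surfaces $S_t$ by the isotopy. The curves of intersection just before and just after are obtained, up to isotopy fixing their ends, by pushing the singular intersection to opposite sides of the face or half-disk. They can therefore be made disjoint outside $\Gamma$. By tautness adjacent intervals have the same label, a contradiction.
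\end{proof}

We deduce an analogue, for half-disks, of the no nesting lemma of \cite{Sch}. The deduction is similar in spirit to Bachman's proof of the Casson--Gordon incompressibility theorem in \cite[Section 4]{Bac10}.

\begin{lemma}\label{l:half}
Let $S$ be taut, and let $E$ be a half-disk transverse to $S$ with rim in $S$. If the rim misses some $\Gamma$--disk $D$, then the base of $E$ meets $S$ only at its ends and lies on the same side as $D$.
\end{lemma}

\begin{proof}
Say $D\subset V$. Trim or extend $E$ slightly along its rim to get a half-disk $F$ whose rim lies in $V\setminus S$ and still misses $D$. By tautness there is a $\Gamma$--disk in $W$, and the rim of $F$ misses it too. So Lemma~\ref{l:clean} removes all arcs of $S\cap F$ without changing $S\cap\Gamma$. Any point of $S$ on the base of $F$ would be an end of such an arc. Hence the base of $F$ lies in $V\setminus S$, and the lemma follows.
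\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:slope}]
Take a taut position transverse to the faces. We may assume that the faces contain no bad curves. This follows from Lemma~\ref{l:clean} if there are $\Gamma$--disks, and from Remark~\ref{r:swap} if there are none. Thus $S$ meets the boundary of each tetrahedron $\sigma$ in normal loops, together with loops inside faces. Here we view $\sigma$ before its faces are identified.

Let $c\subset\bdy\sigma$ be a long normal loop of $S$. A \emph{chord} of $c$ is a segment of an edge of $\sigma$ that meets $c$ exactly in its ends. It may cross other loops of $S$. We choose two chords on opposite sides of $c$, and for each an arc of $c$ joining its ends. If $c$ meets an edge at least three times, take two consecutive chords on that edge, and arcs that share only one endpoint. Otherwise $c$ is an octagon, by Section~\ref{s:normal}, and we take its two chords with any choice of arcs.

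Each chord and its arc bound a disk in $\bdy\sigma$ whose interior misses $c$. Push this disk, except for the chord, into the interior of $\sigma$, using a collar of $\bdy\sigma$ in which $S$ is a product. We obtain half-disks $E_V(c)$ and $E_W(c)$, embedded in $Y$ and transverse to $S$, with rims in $S$ running alongside $c$. They are named so that near its ends the base of $E_V(c)$ lies in $V$, and that of $E_W(c)$ lies in $W$.

Neither half-disk has a bad curve. For suppose one does. By Remark~\ref{r:swap} some bad curve on it is the trace of a $\Gamma$--disk $D$, and $D$ misses its rim. By Lemma~\ref{l:half} the interior of its base misses $S$, so the trace of $D$ is a loop. This loop lies inside $\sigma$, alongside a component of $S\cap\bdy\sigma$ other than $c$. Hence $D$ misses the rims of \emph{both} half-disks. Lemma~\ref{l:half} now puts both bases on the same side of $S$, a contradiction.

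By Remark~\ref{r:swap}, the rims of $E_V(c)$ and $E_W(c)$ are therefore traces of edge disks in $V$ and $W$. So for any long loops $c$ and $c'$, in any tetrahedra, tautness makes the rims of $E_V(c)$ and $E_W(c')$ meet outside $\Gamma$. This forces $c=c'$. By our choice of arcs it also forces $c$ to be an octagon.

Now discard all of $S$ except its normal arcs in the faces, and cap off the normal loops by disjoint disks in the tetrahedra. The resulting surface has boundary $\bdy S$, and is normal apart from at most one octagon.
\end{proof}

\section{Gluings with no strongly irreducible splitting}\label{s:gluing}

We now prove the theorem of Bachman, Schleimer and Sedgwick.

\begin{theorem}\label{t:main}
If $\varphi\colon\bdy X\to\bdy Y$ is a sufficiently complicated gluing of knot manifolds, then no Heegaard splitting of $X\cup_\varphi Y$ is strongly irreducible.
\end{theorem}

Distances between slopes are measured in the Farey graph, where two slopes are adjacent if they have intersection number one.

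\begin{define}[\cite{BSS}]
The homeomorphism $\varphi$ is \emph{sufficiently complicated} if each slope of $\Delta(X)$ has distance at least two from each slope of $\varphi^{-1}(\Delta(Y))$.
\end{define}

\begin{remark}
The sets $\Delta$ are finite \cite{JS}, \cite[Theorem 9.7]{Bac01}, so such maps are plentiful. The proof below does not use finiteness, and it needs the distance condition only for the subsets $\Delta_0$.
\end{remark}

Let $\varphi$ be any gluing, and suppose that $M=X\cup_\varphi Y$ has a strongly irreducible splitting $V\cup_H W$. The gluing torus $T$ is incompressible in $M$. A \emph{copy} of $X$ or $Y$ is its image $Z$ under an ambient isotopy of $M$, with $\bdy Z$ transverse to $H$. We use the isotopy to triangulate $Z$ and to identify $\bdy Z$ with $T$.

\begin{define}
A copy $Z$ is \emph{balanced} if $H\cap Z$ contains meridians of both $V$ and $W$, or of neither.
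\end{define}

The labels in the next proof are those of \cite[Lemma 3.3]{BSS}.

\begin{lemma}\label{l:sweep}
There are balanced copies $X'$ of $X$ and $Y'$ of $Y$, at least one containing no meridian, such that $H\cap\bdy X'$ and $H\cap\bdy Y'$ can be isotoped in $T$ to be disjoint.
\end{lemma}

\begin{proof}
Let $H_t$, $0<t<1$, be parallel copies of $H$ that sweep out the complement of spines of $V$ and $W$. By general position the spines are transverse to $T$, and each $H_t$ has at most one tangency with $T$, a center or a saddle. Give $t$ the label $\VV$ if $H_t\setminus T$ contains a meridian of the $V$ side, and the label $\WW$ if it contains one of the $W$ side. Both conditions are open. Small loops around the edges of the spines show that both occur. As $(0,1)$ is connected, some $t$ has both labels or neither. Take $H$ to be this $H_t$.

Remove a thin open collar of $T$ from $M$, leaving copies $X'$ and $Y'$. If $t$ has no label then neither copy contains a meridian. If it has both, take the collar to miss one meridian of each handlebody. These two meridians intersect, so they lie in the same copy. By strong irreducibility the other copy contains none.

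For a thin enough collar, $H$ has at most one tangency with its level tori. So the subsurfaces $V\cap\bdy X'$ and $V\cap\bdy Y'$ of $T$ differ by at most one handle. One is thus isotopic into the interior of the other, which makes their boundaries disjoint.
\end{proof}

The banding of a spanning disk and the double boundary compression in the next proof come from \cite[Section 4]{BSS}. An intersection count replaces the case analysis made there.

\begin{lemma}\label{l:balanced}
If $Z$ is balanced then $H\cap\bdy Z$ contains a loop essential in $\bdy Z$. Its slope $\alpha$ is within distance one of $\Delta_0(Z)$. If $Z$ contains no meridian then $\alpha\in\Delta_0(Z)$.
\end{lemma}

\begin{proof}
We begin with two moves. Each deletes loops from $H\cap\bdy Z$, keeps $Z$ balanced, and introduces no meridian into $Z$.

First, suppose some loop of $H\cap\bdy Z$ is inessential in $\bdy Z$. Take an innermost one $c$, bounding a disk $\delta\subset\bdy Z$. If $c$ were a meridian then, being balanced, $Z$ would contain in its interior a meridian of the other handlebody. This would miss $c$, which is impossible. So $c$ bounds a disk $B\subset H$, and $B\cup\delta$ bounds a ball in $V$ or $W$. Push $B$ across this ball and just past $\delta$. Meridians in the interior of $Z$ miss $B$, so they survive. Conversely, any loop in the new $H\cap Z$ can be slid off the new disk, so no meridian is gained.

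Second, suppose all loops of $H\cap\bdy Z$ are essential and some component of $H\cap Z$ is a boundary parallel annulus. Remove from $Z$ a thin neighborhood of the solid torus of parallelism. This gives a new copy, and deletes whole components from $H\cap Z$. By strong irreducibility all meridians in a balanced copy lie on a single component, so the new copy is balanced.

Make these moves until neither applies. A handlebody contains no incompressible torus, so $H$ still meets $\bdy Z$. The remaining loops are essential, which proves the first assertion. The surface $S=H\cap Z$ is dividing, with slope $\alpha$.

The loops of $\bdy S$ are non-contractible in $M$, so every compressing disk for $S$ is bounded by a meridian. Conversely, take a meridian in the interior of $S$ and a disk that it bounds in $V$, say. This disk meets the annuli $V\cap\bdy Z$ in inessential loops. Removing them by surgery gives a compressing disk for $S$ in $V\cap Z$.

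Next let $D\subset V$ be a spanning disk, crossing the annulus $A\subset\bdy Z$. The frontier in $V\cap Z$ of a thin neighborhood of $A\cup D$ is a disk. Its boundary is essential in $S$. Otherwise the component of $S$ meeting $D$ would be an annulus, parallel to $A$ by irreducibility. Hence there are meridians of $V$ in $S$ arbitrarily close to $\bdy S\cup(D\cap S)$. By strong irreducibility and symmetry:
\begin{itemize}
\item[$(*)$] If there is a spanning disk then $Z$ contains a meridian. A spanning disk in one handlebody meets every meridian of the other that lies in the interior of $Z$.
\end{itemize}

If $Z$ contains no meridian, it follows that $S$ satisfies (1) of Proposition~\ref{p:slope}. So $\alpha\in\Delta_0(Z)$, which proves the last assertion.

Otherwise $S$ has compressing disks on both sides. If it satisfies (2), then again $\alpha\in\Delta_0(Z)$. If not, then by strong irreducibility and $(*)$ there are disjoint \emph{spanning} disks $D\subset V$ and $E\subset W$. Remove thin neighborhoods of $D$ and $E$ from $Z$ to obtain a copy $Z'$. By $(*)$ it contains no meridian. By the case already proved, $H\cap\bdy Z'$ contains essential loops, of some slope $\beta\in\Delta_0(Z)$. There are at least two of them, since $H\cap\bdy Z'$ bounds $V\cap\bdy Z'$.

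In $T$, the curves $H\cap\bdy Z'$ are obtained from $\bdy S$ by band moves along the arcs $D\cap\bdy Z$ and $E\cap\bdy Z$. These arcs cross different annuli. So the core of the annulus crossed by $D$, which has slope $\alpha$, meets the new curves in just two points. Hence $\alpha$ and $\beta$ have intersection number at most one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Given a strongly irreducible splitting, take $X'$ and $Y'$ from Lemma~\ref{l:sweep}. By Lemma~\ref{l:balanced} both $H\cap\bdy X'$ and $H\cap\bdy Y'$ contain essential loops. These can be made disjoint in $T$, so they have the same slope. Since one of the copies contains no meridian, Lemma~\ref{l:balanced} places this slope in one of the sets $\Delta_0(X)$ and $\varphi^{-1}(\Delta_0(Y))$, and within distance one of the other. Therefore $\varphi$ is not sufficiently complicated.
\end{proof}

\end{document}
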